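# The essential undecidability of probabilistic testing equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Testing equivalences are a standard way to compare probabilistic concurrent systems. We show that they have no decidable quantitative relaxation. Let an equivalence on finite-state randomized CCS contain probabilistic fair testing equivalence and be preserved by classical static contexts. If it is recursively enumerable, then it identifies any two processes that differ only in their positive probabilities. The same holds for may and must testing, and for behavioural distances that can be approximated by an algorithm. Conversely, every observation that only tells whether the may and fair success probabilities are 0, 1 or in between induces an equivalence decidable in exponential time. This determines exactly which observations of these two probabilities give a decidable testing theory.

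## 1. Introduction

Testing theory [2] regards two processes as equal when no observer can separate them. Its extension to systems with both nondeterminism and probability goes back to Yi and Larsen [3]. It was connected to simulation relations by Segala [4] and by Deng, van Glabbeek, Hennessy and Morgan [5, 6].

Recently, Chen, Fu, Long and Wu [1] gave a uniform account of probabilistic may and fair testing for the calculus RCCS [7]. Their *diamond* and *box* equivalences are the largest relations that are closed under composition and localization and preserve, respectively, the may and the fair success probability. They ask whether these equivalences can be decided for finite-state processes. They also propose weaker equivalences that tolerate small errors, and testing metrics.

These questions lead to a more basic one: *is there any effective compositional theory that accepts the testing equalities and still says something about the values of probabilities?* Undecidability of a particular equivalence would not answer it, since a coarser one could be decidable.

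We prove that the answer is no. Such a theory cannot tell a coin of bias $1/2$ from a coin of bias $1/1000$, even inside a loop. By analogy with arithmetic, which has no consistent decidable extension [21], we call this property *essential undecidability*.

The proof uses a process whose output carries a bias that the scheduler tries to cancel. Every correction returns in the next round, multiplied by twice the acceptance probability of a word in a probabilistic automaton. If no word is accepted with probability above $1/2$, the corrections stay bounded and the bias can be hidden forever. Otherwise there is a test under which all decisions of the scheduler cancel *exactly*, while the bias remains. Under this test the process becomes a plain coin, which can be substituted for any probabilistic choice in any other process.

The closest earlier result is the undecidability of trace refinement for labelled Markov decision processes, due to Fijalkow, Kiefer and Shirmohammadi [9]. It concerns one fixed relation. We take from it the idea of letting a scheduler compensate for an acceptance probability. Recursive inseparability for probabilistic automata appears in [10].

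Our source of undecidability is the theorem of Condon and Lipton [11, 12]. Restarting an automaton with a gain larger than one comes from Blondel and Tsitsiklis [13], and the exact cancellation is analogous to a transmission zero in control theory. On the positive side, probabilistic weak bisimilarity, which is finer than testing, is decidable [8], and qualitative logics and equivalences are studied in [14]. Our algorithm applies the quotienting method of partial model checking [15].

**Contributions.**

1. Every compositional relaxation of the box equivalence either ignores the values of all probabilities or is $\Pi^0_1$-hard (Theorem 9 and Corollary 10). Only closure under finite-state contexts *without* probabilistic choice is assumed.
2. The dichotomy extends to distances, to axiomatizations (Corollaries 10 and 11) and to must testing (Theorem 12).
3. An observation of the may and fair probabilities induces a decidable equivalence if and only if it is qualitative (Theorem 13).

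**Organization.** Section 2 recalls the testing theory. Section 3 gives three proof principles. Section 4 proves the dichotomy, and Section 5 the classification. Section 6 concludes. Supporting proofs are in the appendices.

## 2. Revisiting probabilistic testing

### 2.1. Processes and systems

A *label* is a channel $a$ or its complement $\bar a$. An *action* is a label or $\tau$. All distributions have finite support, and $\delta_s$ is the Dirac distribution. We extend maps on states affinely to distributions, so that $h(\rho)=\sum_s\rho(s)h(s)$.

A *system* is a state in a transition system with transitions $s\xrightarrow{\alpha}\rho$, where $\rho$ is a distribution. It is *finite* if it has finitely many states and transitions and its probabilities are rational. In $s\mid t$, either component can move alone. Two transitions with complementary labels can also synchronize, giving a $\tau$-transition to the product distribution. The localization $(L)s$ removes the transitions whose channel is in the finite set $L$.

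The terms of RCCS are
$$T::=\mathbf 0\ \Big|\ Z\ \Big|\ \sum_i\alpha_i.T_i\ \Big|\ \bigoplus_i p_i\tau.T_i\ \Big|\ T\mid T\ \Big|\ (L)T\ \Big|\ \mu Z.T,$$
where $0<p_i<1$ and $\sum_ip_i=1$. The probabilistic choice has one transition, labelled $\tau$, to $\sum_ip_i\delta_{T_i}$. The other rules are those of CCS. A *process* is a closed term, and a *CCS process* is one without $\bigoplus$.

A process is *finite-state* if its probabilities are rational and no composition or localization occurs inside a fixpoint. Such a process is a finite system. We write $\mathcal F$ for the set of finite-state processes. Two of them are *variants* if they differ only in the numbers $p_i$.

### 2.2. Characteristics and equivalences

Let $\psi$ be the set of states that have a transition other than $\tau$. Write $\mu\rightsquigarrow\nu$ if $\nu$ arises from $\mu$ by finitely many steps, each moving part of the mass of a state along one of its $\tau$-transitions. The characteristics of [1] are
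$$\chi^{\mathsf{may}}(\mu)=\sup_{\mu\rightsquigarrow\nu}\nu(\psi),\qquad \chi^{\mathsf{fair}}(\mu)=\inf_{\mu\rightsquigarrow\nu}\chi^{\mathsf{may}}(\nu).$$

The box equivalence $=_\Box$ is the largest relation on RCCS distributions that preserves $\chi^{\mathsf{fair}}$ and is closed under localization and under composition with arbitrary distributions. The diamond equivalence $=_\Diamond$ is defined likewise from $\chi^{\mathsf{may}}$. They coincide with fair and may testing equivalence, and ${=_\Box}\subseteq{=_\Diamond}$ [1, Theorems 12 and 17]. Restricting the contexts to a smaller class, as [1] allows, gives coarser equivalences.

We use a fixpoint description that applies to all systems.

- $V$ is the least function into $[0,1]$ with $V=1$ on $\psi$ and $V(s)\ge V(\rho)$ whenever $s\xrightarrow{\tau}\rho$.
- $W$ is the greatest function into $[0,1]$ with $W\le V$ and $W(s)\le W(\rho)$ whenever $s\xrightarrow{\tau}\rho$.

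Both exist, since the conditions are preserved by pointwise infima and suprema, respectively.

A *context* $C$ is built from one hole by localization and by composition with arbitrary systems. Write $s\simeq t$ if $V(C[s])=V(C[t])$ and $W(C[s])=W(C[t])$ for every $C$. This equivalence is preserved by contexts.

**Lemma 1.** *On RCCS, $V=\chi^{\mathsf{may}}$ and $W=\chi^{\mathsf{fair}}$. If $P\simeq Q$, then $P=_\Box Q$.*

### 2.3. Relaxations

A *classical context* has the form $(L)([\cdot]\mid R)$, where $R$ is a finite-state CCS process.

**Definition 1.**

1. A *relaxation* is an equivalence on $\mathcal F$ that contains $=_\Box$ and is preserved by classical contexts.
2. A *relaxed distance* is a pseudometric $D$ on $\mathcal F$ that vanishes on $=_\Box$ and satisfies $D(C[P],C[Q])\le D(P,Q)$ for all classical contexts $C$.
3. A relaxation is *blind* if it relates all variants. A relaxed distance is *blind* if it vanishes on all variants.

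A relaxation is the same thing as a relaxed distance with values in $\{0,1\}$. All the testing equivalences of [1] on RCCS are relaxations, and none is blind.

## 3. Proof principles for testing equivalence

The proofs for this section are in Appendix A.

### 3.1. Simulations

We use a strong form of the simulations of [4, 5]. Write $\Theta\xrightarrow{\alpha}\Theta'$ if
$$\Theta=\sum_ip_i\delta_{t_i},\qquad t_i\xrightarrow{\alpha}\rho_i,\qquad \Theta'=\sum_ip_i\rho_i.$$
The states $t_i$ need not be distinct, so the choice of transition may be randomized.

A relation $\mathcal R$ between states and distributions is a *simulation* if the following holds whenever $s\,\mathcal R\,\Theta$ and $s\xrightarrow{\alpha}\rho$. There are a transition $\Theta\xrightarrow{\alpha}\Theta'$ and convex decompositions $\rho=\sum_ip_i\delta_{s_i}$ and $\Theta'=\sum_ip_i\Theta_i$ with $s_i\,\mathcal R\,\Theta_i$ for all $i$.

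A pair $(s,\Theta)$ is *reversible* if there is $\Theta'$, with $\Theta'=\Theta$ or $\Theta\xrightarrow{\tau}\Theta'$, such that each state in the support of $\Theta'$ is related to $\delta_s$ by some simulation.

**Lemma 2.** *Let $\mathcal R$ be a simulation, let $s\,\mathcal R\,\Theta$, and let $C$ be a context.*

1. *$V(C[s])\le V(C[\Theta])$.*
2. *If all pairs in $\mathcal R$ are reversible, then $W(C[\Theta])\le W(C[s])$.*

In particular, strongly bisimilar systems are related by $\simeq$.

### 3.2. Inert states

A *trap* is a nonempty set of states each of which has a transition supported in that set. The next lemma removes internal computations whose outcome does not depend on the scheduler.

**Lemma 3.** *Let the states of a finite system be partitioned as $S_0\uplus T$. Let $m$ map states to distributions over $S_0$, with $m(s)=\delta_s$ for $s\in S_0$. Suppose that:*

1. *each $t\in T$ has a transition, and all its transitions have the form $t\xrightarrow{\tau}\rho$ with $m(\rho)=m(t)$;*
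2. *$T$ contains no trap.*

*Form the collapsed system on $S_0$ by replacing each $s\xrightarrow{\alpha}\rho$ with $s\xrightarrow{\alpha}m(\rho)$. Then each $s\in S_0$ is related by $\simeq$ to its copy in the collapsed system.*

### 3.3. Classical contexts suffice

Fix three channels $L_0=\{f,f_0,f_1\}$ and the server of fair bits
$$F=\mu Z.f.\big(\tfrac12\tau.\bar f_0.Z\oplus\tfrac12\tau.\bar f_1.Z\big).$$

**Lemma 4.** *From a finite system $g$ that does not use $L_0$, one can compute a finite-state CCS process $R_g$ such that $\hat g:=(L_0)(R_g\mid F)\simeq g$.*

By Lemmas 1 and 4, a relaxed distance extends uniquely to finite systems so as to respect $\simeq$. Put $[\![g]\!]=\hat g\mid F$. The second server supplies the context with random bits.

**Lemma 5.** *Let $D$ be a relaxed distance, and let $g,g',K$ be finite systems that do not use $L_0$. Then, for every finite $L$,*
$$D\big((L)(g\mid K),\,(L)(g'\mid K)\big)\le D([\![g]\!],[\![g']\!]).$$

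## 4. Essential undecidability

A probabilistic finite automaton $\mathcal A$ has a finite state set $J$, an initial state $j_0$, a set of accepting states, and a rational stochastic matrix for each letter of its alphabet $\Sigma$. We write $\mathcal A(w)$ for the probability of accepting $w$.

**Theorem 6** (Condon and Lipton [11]; see [12] for a full proof). *From a two-counter machine $M$ one can compute a probabilistic finite automaton $\mathcal A$ with the following properties. If $M$ does not halt, then $\mathcal A(w)\le 1/2$ for all $w$. If $M$ halts, then $\mathcal A(w)\ge3/4$ for some $w$.*

### 4.1. Two systems with feedback

A *register* is either empty, written $0$, or a pair $(j,u)$ with $j\in J$ and *value* $u\in\{\pm1,\pm2\}$. We use the following notation.

- $\iota(u)=(j_0,u)$ for $u\ne0$, and $\iota(0)=0$.
- $c\cdot w$ is the distribution obtained by running $\mathcal A$ on $w$ from the state in $c$, keeping the value. An empty register stays empty.
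- $z(c)$ is the value of $c$ if its state is accepting, and $0$ otherwise.

Thus
$$z(\iota(u)\cdot w)=u\,\mathcal A(w).\tag{1}$$

There are three *modes* $i=0,1,2$, with sets of options
$$O_0=\{(0,0)\},\qquad O_1=\{-2,\dots,2\}\times\{0\},\qquad O_2=\{-2,\dots,2\}\times\{-1,0,1\}.$$

We define two finite systems with roots $X$ and $Y$. Each root has its own copy of the following states:

- $A_i(c,d)$, where $c,d$ are registers and $d$ is empty or has value $\pm1$;
- $B_i(\sigma,u,v)$, where $\sigma=\pm1$ and $(u,v)\in O_2$.

The channels are $L=\Sigma\uplus\{\mathit{go},\#,\mathit{next},o_1,o_{-1}\}$. The roots have the transitions
$$Y\xrightarrow{\mathit{go}}A_2(0,\iota(1)),\qquad X\xrightarrow{\mathit{go}}A_2(0,\iota(1)),\qquad X\xrightarrow{\mathit{go}}A_1(0,0).$$
The other transitions are the same in both copies.

1. $A_i(c,d)\xrightarrow{a}A_i(c\cdot a,d\cdot a)$ for $a\in\Sigma$. The two registers move independently.
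2. For each $(u,v)\in O_i$,
$$A_i(c,d)\xrightarrow{\#}\sum_{\sigma=\pm1}\frac{1+\sigma\beta}{2}\,\delta_{B_i(\sigma,u,v)},\qquad\text{where}\quad \beta=\frac{u+v-2z(c)-2z(d)}{9}.\tag{2}$$
3. $B_i(\sigma,u,v)\xrightarrow{\mathit{next}}A_i(\iota(u),\iota(v))$.
4. $B_i(\sigma,u,v)$ has an $o_\sigma$-transition to the root of its copy.
5. Each state of mode $2$ has a $\tau$-transition to the corresponding state of mode $0$.

In (2) we have $|\beta|\le1$, and $\beta$ is the expected value of the sign $\sigma$.

Intuitively, the scheduler chooses $u,v$ to cancel the contribution of the current registers, and these choices become the registers of the next round. Two registers and three modes are used for the sake of fair testing. Mode $2$ will simulate mode $1$. It can also fall back at any time to mode $0$, which mode $1$ will simulate in turn.

### 4.2. When the feedback is stable

**Lemma 7.** *If $\mathcal A(w)\le1/2$ for all $w$, then $X\simeq Y$.*

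*Proof.* Consider the pairs below, for all admissible parameters and all words $w$. The two sides may be taken from either copy.

| | State | Distribution |
|---|---|---|
| (a) | any state | the corresponding state, where $X$ and $Y$ correspond |
| (b) | $A_1(c,0)$ | $A_2(c,\iota(v)\cdot w)$ |
| (c) | $B_1(\sigma,u,0)$ | $B_2(\sigma,u,v)$ |
| (d) | $A_0(c,d)$ | $A_1(c,0)$ |
| (e) | $B_0(\sigma,u,v)$ | $B_1(\sigma,u,0)$ |
| (f) | $A_0(0,0)$ | $A_1(\iota(u)\cdot w,0)$ |
| (g) | $B_0(\sigma,0,0)$ | $B_1(\sigma,u,0)$ |

We claim that (a)–(c) form a simulation, and so do (a)–(g).

In (a), the only transition that cannot be copied is $X\xrightarrow{\mathit{go}}A_1(0,0)$. It is matched by the transition of $Y$, giving (b) with $v=1$ and empty $w$.

Outputs $o_\sigma$ lead to (a). The action $\mathit{next}$ leads from (c), (e), (g) to (b), (d), (f), respectively. A letter $a$ preserves each of (b), (d), (f). For this we decompose according to the new state on the left, give $c$ the same successor on both sides, and replace $w$ by $wa$.

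It remains to match $\#$.

- In (b), let the left side choose $(u,0)$. The right side chooses $(u,v')$, where $v'\in\{-1,0,1\}$ is random with mean $2v\mathcal A(w)$. This is possible because $|2v\mathcal A(w)|\le1$. By (1) and (2), the expected sign on both sides is $(u-2z(c))/9$. The signs therefore have the same distribution, and the targets decompose into pairs (c).
- In (d), the left side chooses $(0,0)$. The right side chooses $(-2z(d),0)\in O_1$. The values of $\beta$ agree, and we obtain pairs (g).
- In (f), the expected sign on the left is $0$. The right side chooses $(u',0)$, where $u'$ is random with mean $2u\mathcal A(w)\in[-2,2]$. By (1), its expected sign is also $0$. We again obtain pairs (g).

This proves the claim.

The pairs (a) are reversible by symmetry. The pairs (b) and (c) are reversible by the $\tau$-transition to mode $0$, followed by (d) and (e). Both $(X,\delta_Y)$ and $(Y,\delta_X)$ belong to (a), so Lemma 2 gives $X\simeq Y$. ∎

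### 4.3. When the feedback is unstable

Let $G$ be a finite system in which the target of one transition is left open. Assume that $G$ does not use $L\cup L_0$. Fix rational distributions $\rho_0,\rho_1$ on its states, and put
$$\rho_t=(1-t)\rho_0+t\rho_1.$$
For a nonempty finite set $I$ of rationals in $[0,1]$, define $G_I$ as follows. The open transition leads to a new state $k$, and $k\xrightarrow{\tau}\rho_t$ for each $t\in I$. By Lemma 3, $G_{\{t\}}$ is equivalent under $\simeq$ to $G$ with the open target set to $\rho_t$.

**Lemma 8.** *Suppose that $\mathcal A(w)\ge3/4$ for some $w$. Let $p,q\in(0,1)$ be rational, with $|q-p|\le\min(p,1-p)/18$. Then there is a finite system $K$, not using $L_0$, such that*
$$(L)(Y\mid K)\simeq G_{\{q\}}\qquad\text{and}\qquad(L)(X\mid K)\simeq G_{\{p,q\}}.$$

*Proof.* Put
$$\lambda=\mathcal A(w),\qquad r=\frac1{2\lambda}\le\frac23,\qquad\kappa=\frac{2\lambda-1}9\ge\frac1{18}.$$
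These numbers satisfy
$$r\kappa=\frac{1-r}9,\qquad\frac{2(1-r)\lambda}9=\kappa.\tag{3}$$
The affine function $\theta(b)=p-b(q-p)/\kappa$ maps $[-1,1]$ into $[0,1]$. Moreover, $\theta(0)=p$ and $\theta(-\kappa)=q$.

To obtain $K$, let the open transition of $G$ lead to $k$. Add states $k_{\rm next}$, $k_{\rm stop}$, and $k_{w'}$ for each suffix $w'$ of $w$, with transitions
$$k\xrightarrow{\overline{\mathit{go}}}k_w,\qquad k_{aw'}\xrightarrow{\bar a}k_{w'},\qquad k_\varepsilon\xrightarrow{\bar\#}r\,\delta_{k_{\rm next}}+(1-r)\,\delta_{k_{\rm stop}},$$
$$k_{\rm next}\xrightarrow{\overline{\mathit{next}}}k_w,\qquad k_{\rm stop}\xrightarrow{\bar o_\sigma}\rho_{\theta(\sigma)}.$$
So $K$ plays rounds $w\#$, and after each round it stops with probability $1-r$.

We apply Lemma 3 to $(L)(X\mid K)$ and to $(L)(Y\mid K)$. Let $S_0$ consist of the root paired with $k$ or with a state of $G$. Let $T$ consist of the other reachable states. These have only $\tau$-transitions, and each has at least one. They come in three forms, on which we define
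$$
\begin{aligned}
b\big(B_i(\sigma,u,v),k_{\rm stop}\big)&=\sigma,\\
b\big(B_i(\sigma,u,v),k_{\rm next}\big)&=-\kappa(u+v),\\
b\big(A_i(c,d),k_{w'}\big)&=-\tfrac{2(1-r)}9\big(z(c\cdot w')+z(d\cdot w')\big).
\end{aligned}
$$
All these values lie in $[-1,1]$. For $t\in T$, let $m(t)$ be $\rho_{\theta(b(t))}$ paired with the root.

We check that every transition from $T$ preserves $m$. An output does so by the definition of $K$. For the other transitions it suffices to preserve the expectation of $b$.

A change of mode does not affect $b$. A letter preserves its expectation by the definition of $c\cdot w'$. After $\mathit{next}$, the value of $b$ is
$$-\tfrac{2(1-r)}9\lambda(u+v)=-\kappa(u+v),$$
by (1) and (3). After $\#$ with *any* option $(u,v)$, its expectation is
$$(1-r)\frac{u+v-2z(c)-2z(d)}9-r\kappa(u+v)=-\frac{2(1-r)}9\big(z(c)+z(d)\big).$$
Here the option cancels by (3). The result is the value of $b$ before the transition.

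There is no trap in $T$. Whatever transitions are chosen, the mode changes at most once, so each round ends in boundedly many steps. The state $k_{\rm stop}$ is then reached with positive probability, and an output follows.

Lemma 3 therefore applies. The state $(A_2(0,\iota(1)),k_w)$ has $b=-\kappa$ and collapses to $\rho_q$. The state $(A_1(0,0),k_w)$ has $b=0$ and collapses to $\rho_p$. The two collapsed systems are thus $G_{\{q\}}$ and $G_{\{p,q\}}$. ∎

### 4.4. The dichotomy

**Theorem 9 (Essential undecidability).** *Let $D$ be a relaxed distance that is not blind. Then there are $\eta>0$ and a computable map $M\mapsto(P_M,Q_M)$ from two-counter machines to pairs of finite-state processes such that:*

1. *if $M$ does not halt, then $P_M=_\Box Q_M$, and hence $D(P_M,Q_M)=0$;*
2. *if $M$ halts, then $D(P_M,Q_M)\ge\eta$.*

*Proof.* Choose variants $P,P'$ with $D(P,P')>0$. We first reduce to a small change in a single transition.

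Replace the numbers in $P$ by distinct symbols, and form the transition graph of the resulting term. Substituting the numbers of $P$, or those of $P'$, gives two finite systems that are strongly bisimilar to $P$ and $P'$. They have the same states, and their transitions correspond with equal sources, actions and supports.

Change the targets one at a time. By the triangle inequality, two systems at positive distance differ only in the target of one transition, say $\rho$ versus $\rho'$. Let $G$ be their common part, with this target left open.

Since $\rho$ and $\rho'$ have the same support, the segment between them extends slightly in both directions. Hence $\rho=\rho_t$ and $\rho'=\rho_{t'}$ for suitable rational distributions $\rho_0,\rho_1$ and rationals $t,t'\in(0,1)$. Subdivide the interval between $t$ and $t'$ finely. A second use of the triangle inequality gives rationals $p,q$ with
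$$|p-q|\le\frac{\min(p,q,1-p,1-q)}{18}\qquad\text{and}\qquad 2\eta:=D(G_{\{p\}},G_{\{q\}})>0.$$
None of these choices depends on $M$.

Given $M$, compute $\mathcal A$ by Theorem 6 and construct $X$ and $Y$. Choose $L$ and $L_0$ disjoint from each other and from the channels of $G$. Put $P_M=[\![X]\!]$ and $Q_M=[\![Y]\!]$.

If $M$ does not halt, Lemmas 7, 4 and 1 give $P_M=_\Box Q_M$.

If $M$ halts, Lemmas 8 and 5 give
$$D(G_{\{p,q\}},G_{\{q\}})\le D(P_M,Q_M).$$
The same lemmas, with $p$ and $q$ exchanged, give
$$D(G_{\{p,q\}},G_{\{p\}})\le D(P_M,Q_M).$$
By the triangle inequality, $2\eta\le2D(P_M,Q_M)$. ∎

**Corollary 10.**

1. *Every relaxation is blind or $\Pi^0_1$-hard. In particular, every recursively enumerable relaxation is blind.*
2. *If an algorithm approximates a relaxed distance to any given precision, then that distance is blind.*
3. *If a recursively enumerable equational theory proves all box equalities between finite-state processes, then it proves all finite-state variants equal. The same holds for diamond equalities.*

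*Proof.* For (1), view the relaxation as a distance with values in $\{0,1\}$. For (2), an approximation within $\eta/3$ would decide halting. For (3), provable equality on $\mathcal F$ is a recursively enumerable relaxation. ∎

**Remark 1.** Both conditions on a relaxation are needed. Probabilistic weak bisimilarity is decidable and preserved by contexts, but it does not contain $=_\Box$ [1, 8]. Equality of $V$ is decidable and contains $=_\Box$, but it is not preserved by contexts. Neither is blind.

For the tolerances proposed in [1], the gap is as large as possible. A *finite-state context* is one whose components belong to $\mathcal F$. For $\chi\in\{V,W\}$, define the relaxed distance
$$D_\chi(P,Q)=\sup_C|\chi(C[P])-\chi(C[Q])|,$$
where $C$ ranges over finite-state contexts.

**Corollary 11.** *No algorithm separates $D_\chi(P,Q)=0$ from $D_\chi(P,Q)=1$. Hence testing equivalence up to any fixed tolerance $0\le\epsilon<1$ is undecidable.*

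*Proof.* Let $G$ repeatedly take its open transition, labelled $\tau$, and then announce heads under $\rho_1$ or tails under $\rho_0$. Take $p=1/2$ and $q=1/2+1/36$. When $M$ halts, Lemmas 8 and 5 give $D_\chi(P_M,Q_M)\ge D_\chi(G_{\{p,q\}},G_{\{q\}})$.

Let an observer read $n$ announcements and succeed if fewer than $n(p+q)/2$ are heads. By the law of large numbers, $V$ tends to $1$ for $G_{\{p,q\}}$ and to $0$ for $G_{\{q\}}$. With the opposite success condition, $W$ tends to $0$ and to $1$, respectively. So the distance is $1$. When $M$ does not halt, it is $0$. ∎

### 4.5. Case study: must testing

Must equivalence does not contain the box equivalence, so it requires a separate statement.

Reserve a label $\omega$ for contexts; it is never localized or synchronized. Following [3, 6], let $U$ be the least function into $[0,1]$ satisfying
$$U(x)=\begin{cases}1&\text{if }x\xrightarrow{\omega},\\ 0&\text{if }x\text{ has neither an }\omega\text{-transition nor a }\tau\text{-transition},\\ \inf\{U(\rho):x\xrightarrow{\tau}\rho\}&\text{otherwise.}\end{cases}$$
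Write $P=_{\mathsf{must}}Q$ if $U(P\mid O)=U(Q\mid O)$ for all RCCS observers $O$.

**Theorem 12.** *Theorem 9 and Corollary 10 remain true when $=_\Box$ is replaced by ${=_\Box}\cap{=_{\mathsf{must}}}$, both in their statements and in Definition 1.*

The construction is unchanged. Appendix B checks that the equivalences used in it also preserve $U$. Thus a relaxation of any one of may, must and fair testing is blind or $\Pi^0_1$-hard.

## 5. The decidable testing equivalences

On finite systems, $V$ and $W$ are optimal solutions of rational linear programs, so their values are rational. An *observation* is any function $\Phi$ on the rational pairs $(v,w)$ with $0\le w\le v\le1$. Define $P=_\Phi Q$ to mean that
$$\Phi\big(V(C[P]),W(C[P])\big)=\Phi\big(V(C[Q]),W(C[Q])\big)$$
for all finite-state contexts $C$. Examples include exact values, thresholds, rounded values, and whether the two values coincide.

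The *type* of $(v,w)$ records, for each coordinate, whether it is $0$, $1$ or strictly in between. An observation is *qualitative* if it depends only on the type.

**Theorem 13 (Classification).** *If $\Phi$ is qualitative, then $=_\Phi$ is decidable in time exponential in the sizes of the two transition systems. Otherwise $=_\Phi$ is $\Pi^0_1$-hard.*

*Proof.* **Hardness.** The relation $=_\Phi$ is a relaxation. Put $N_0=\mathbf 0$ and $N_1=a.\mathbf 0$, and put $N_x=x\tau.N_1\oplus(1-x)\tau.N_0$ for $0<x<1$. The process $\tau.N_v+\tau.N_w$ has characteristics $(v,w)$. Two pairs of the same type give variants. If $\Phi$ separates two such pairs, then $=_\Phi$ is not blind, and Corollary 10 applies.

**Decidability.** We express the existence of a separating context as a satisfiability problem for the modal $\mu$-calculus.

*Normal form for contexts.* Let $N$ be the set of channels of $P$ and $Q$, and let $\mathit{ok}$ be fresh. As far as $\tau$-transitions and $\psi$ are concerned, a finite-state context acts on $P$ and $Q$ like some $(H)([\cdot]\mid t)$. Here $H\subseteq N$ consists of the channels localized around the hole.

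The states of $t$ are the derivatives of the context. Its transitions are their internal moves, their offers to the hole on $N$, and an $\mathit{ok}$-loop wherever the context has a visible transition of its own. An offer on $N\setminus H$ was already visible in the original context, so $\psi$ is unchanged.

Conversely, Lemma 4 realizes every finite $t$ by a finite-state process. In that process, visible transitions are Dirac, and each state has at most one non-Dirac transition. We may therefore range over the finite systems $t$ of this shape.

View such a system as a Kripke structure. It has a modality $\alpha$ for the Dirac transitions of each action, and a modality $\pi$ listing the support of the non-Dirac transition. Conversely, a finite Kripke structure gives a finite system: each nonempty set of $\pi$-successors becomes a $\tau$-transition with the uniform distribution.

*Types as fixpoints.* In a finite system, let $\mathrm{Pre}(E,E')$ consist of the states having a $\tau$-transition whose support lies in $E$ and meets $E'$. Define
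$$\mathrm{Reach}(Z)=\mu E'.\,Z\cup\mathrm{Pre}(\mathrm{All},E'),\qquad \mathrm{Sure}(Z)=\nu E.\mu E'.\,Z\cup\mathrm{Pre}(E,E').$$

We use standard facts on Markov decision processes [16, 17]. The maximal probability of reaching $Z$ is the least nonnegative function that equals $1$ on $Z$ and does not increase in expectation along $\tau$-transitions. It is positive exactly on $\mathrm{Reach}(Z)$, and equals $1$ exactly on $\mathrm{Sure}(Z)$. Consequently,
$$
\begin{aligned}
\{V>0\}&=\mathrm{Reach}(\psi),&\{V=1\}&=\mathrm{Sure}(\psi),\\
\{W<1\}&=\mathrm{Reach}(\{V<1\}),&\{W=0\}&=\mathrm{Sure}(\{V=0\}).
\end{aligned}\tag{4}
$$

The first row is immediate. For the third equality, note that $W=1$ is inherited by all $\tau$-successors and implies $V=1$. Conversely, the indicator of the complement of $\mathrm{Reach}(\{V<1\})$ satisfies the conditions defining $W$.

For the fourth, let $h$ be the maximal probability of reaching $\{V=0\}$. Choose $c\in(0,1]$ no larger than any positive value of $V$. The extremal properties of $W$ and $h$ give $c(1-h)\le W\le1-h$, as required.

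*Quotienting.* Represent a set $E$ of states $(H)(s\mid t)$ by its sections $E_s$, one for each state $s$ of $P$ or $Q$. For a distribution $\rho$, put
$$\Gamma_\rho=\bigwedge_{s'\in\operatorname{supp}\rho}E_{s'}\ \wedge\bigvee_{s'\in\operatorname{supp}\rho}E'_{s'}.$$
Then, with $\ell$ ranging over labels,
$$\mathrm{Pre}(E,E')_s=\bigvee_{s\xrightarrow{\tau}\rho}\Gamma_\rho\ \vee\bigvee_{s\xrightarrow{\ell}\rho}\langle\bar\ell\rangle\Gamma_\rho\ \vee\ \langle\tau\rangle(E_s\wedge E'_s)\ \vee\ \big([\pi]E_s\wedge\langle\pi\rangle E'_s\big).$$
The section $\psi_s$ is also modal: it says that $s$ or $t$ has a label whose channel is outside $H$.

By (4), the statement that $(H)([\cdot]\mid t)$ separates $P$ and $Q$ under $\Phi$ is defined on $t$ by a system of modal fixpoint equations. This system has polynomial size and bounded nesting. Equivalently, it is an alternating parity automaton of polynomial size.

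Emptiness for such automata is decidable in exponential time, and a nonempty one accepts a finite structure [18, 19]. Trying all $H\subseteq N$ decides $P=_\Phi Q$. ∎

**Example 1.** Let $\Phi$ record whether $v=1$. The processes $\tau.a+\tau.b$ and $\frac12\tau.a\oplus\frac12\tau.b$ have the same traces. The context $(b)[\cdot]$ gives them may probabilities $1$ and $1/2$, so $=_\Phi$ separates them. A decidable relaxation can thus distinguish random from nondeterministic choice, although it cannot measure the randomness.

## 6. Conclusion

An effective compositional theory that includes probabilistic may, must or fair testing equivalence cannot depend on the values of the probabilities. An effective quantitative theory must therefore make distinctions that no test can make, as bisimilarity does, or give up part of the closure under contexts. Among observations of the may and fair probabilities, exactly the qualitative ones give decidable equivalences.

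Two questions remain. We have not determined the exact complexity of the qualitative equivalences. We also do not know whether there is a finest decidable relaxation. By Corollary 10, every candidate must contain the equivalence generated by $=_\Box$ and the variant relation.

## References

1. W. Chen, Y. Fu, H. Long, H. Wu. A unifying approach to probabilistic testing equivalences. arXiv:2507.19886.
2. R. De Nicola, M. Hennessy. Testing equivalences for processes. *Theoret. Comput. Sci.* 34 (1984).
3. W. Yi, K. G. Larsen. Testing probabilistic and nondeterministic processes. PSTV 1992.
4. R. Segala. A compositional trace-based semantics for probabilistic automata. CONCUR 1995.
5. Y. Deng, R. van Glabbeek, M. Hennessy, C. Morgan. Characterising testing preorders for finite probabilistic processes. *Log. Methods Comput. Sci.* 4(4) (2008).
6. Y. Deng, R. van Glabbeek, M. Hennessy, C. Morgan. Testing finitary probabilistic processes. CONCUR 2009.
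7. Y. Fu. Model independent approach to probabilistic models. *Theoret. Comput. Sci.* 869 (2021).
8. A. Turrini, H. Hermanns. Polynomial time decision algorithms for probabilistic automata. *Inform. and Comput.* 244 (2015).
9. N. Fijalkow, S. Kiefer, M. Shirmohammadi. Trace refinement in labelled Markov decision processes. arXiv:1510.09102.
10. N. Fijalkow, H. Gimbert, F. Horn, Y. Oualhadj. Two recursively inseparable problems for probabilistic automata. arXiv:1709.03122.
11. A. Condon, R. J. Lipton. On the complexity of space bounded interactive proofs. FOCS 1989.
12. G. Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035.
13. V. D. Blondel, J. N. Tsitsiklis. The boundedness of all products of a pair of matrices is undecidable. *Systems Control Lett.* 41 (2000).
14. K. Chatterjee, L. de Alfaro, M. Faella, A. Legay. Qualitative logics and equivalences for probabilistic systems. arXiv:0903.2445.
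15. H. R. Andersen. Partial model checking. LICS 1995.
16. C. Baier, J.-P. Katoen. *Principles of Model Checking*, Section 10.6. MIT Press, 2008.
17. L. de Alfaro. *Formal Verification of Probabilistic Systems*. PhD thesis, Stanford University, 1997.
18. E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. *SIAM J. Comput.* 29 (1999).
19. T. Wilke. Alternating tree automata, parity games, and modal μ-calculus. *Bull. Belg. Math. Soc. Simon Stevin* 8 (2001).
20. R. Milner. A complete inference system for a class of regular behaviours. *J. Comput. System Sci.* 28 (1984).
21. A. Tarski, A. Mostowski, R. M. Robinson. *Undecidable Theories*. North-Holland, 1953.

## A. Proofs for Sections 2 and 3

**Proof of Lemma 1.** By [1, Corollary 3], the $\rightsquigarrow$-descendants of a convex combination are exactly the corresponding combinations of descendants. Hence both characteristics are affine.

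It follows that $\chi^{\mathsf{may}}$ satisfies the conditions defining $V$, so $V\le\chi^{\mathsf{may}}$. Conversely, $\mu\rightsquigarrow\nu$ implies $V(\mu)\ge V(\nu)\ge\nu(\psi)$. Thus $V=\chi^{\mathsf{may}}$.

Likewise, $\chi^{\mathsf{fair}}$ satisfies the conditions defining $W$, and $\mu\rightsquigarrow\nu$ implies $W(\mu)\le W(\nu)\le V(\nu)$. Thus $W=\chi^{\mathsf{fair}}$.

Suppose $P\simeq Q$. Consider the pairs $\big(\sum_ip_i\delta_{C_i[P]},\sum_ip_i\delta_{C_i[Q]}\big)$, where the $C_i$ have RCCS components. This relation is closed under composition and localization and preserves $\chi^{\mathsf{fair}}$. It is therefore contained in $=_\Box$. ∎

**Proof of Lemma 2.** The relation $\mathcal R^*=\{(C[s],C[\Theta]):s\,\mathcal R\,\Theta\}$ is a simulation. Indeed, a move of $s$ is matched using $\mathcal R$, and a move of the context is copied. A synchronization is matched by doing both and taking the product of the decompositions.

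For (1), let $h(x)=\inf\{V(\Xi):x\,\mathcal R^*\,\Xi\}$, with $\inf\emptyset=1$. If $x\in\psi$, then every related $\Xi$ is supported in $\psi$, so $h(x)=1$. If $x\xrightarrow{\tau}\rho$ is matched by $\Xi\xrightarrow{\tau}\Xi'$, then
$$V(\Xi)\ge V(\Xi')\ge h(\rho).$$
Hence $h(x)\ge h(\rho)$. Minimality gives $V\le h$.

For (2), let $h'(x)=\sup\{W(\Xi):x\,\mathcal R^*\,\Xi\}$, with $\sup\emptyset=0$. Reversibility and (1) give
$$W(C[\Theta])\le W(C[\Theta'])\le V(C[\Theta'])\le V(C[s]),$$
so $h'\le V$. For matched $\tau$-transitions as above, $W(\Xi)\le W(\Xi')\le h'(\rho)$. Hence $h'(x)\le h'(\rho)$. Maximality gives $h'\le W$. ∎

**Proof of Lemma 3.** We use the following minimum principle.

> Let $e$ be a real function on the states, with $e\ge0$ on $S_0$. Suppose that every $t\in T$ with $e(t)<0$ has a transition to some $\rho$ with $e(\rho)\le e(t)$. Then $e\ge0$.

Indeed, otherwise the states minimizing $e$ would form a trap in $T$.

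Each $\tau$-transition of $C[x]$ has one of three forms. A move of $x$ leads to $C[\rho]$. A move of the context leads to $\gamma[x]$, where $\gamma$ is a distribution of contexts. A synchronization leads to $\gamma[\rho]$. The moves and offers of the context do not depend on $x$. If $x\in T$, there is no synchronization, and $C[x]\in\psi$ only if the context has a visible transition of its own.

Write $V^0,W^0$ for the characteristics of the collapsed system in context. Put $h(C[x])=V^0(C[m(x)])$. By the preceding description and hypothesis (1), $h$ satisfies the conditions defining $V$. Hence $V\le h$.

For fixed $C$, apply the minimum principle to $e(x)=V(C[x])-V(C[m(x)])$. It gives
$$V(C[x])\ge V(C[m(x)]).$$
Consequently $V$, restricted to the states $C[s]$ with $s\in S_0$, satisfies the conditions defining $V^0$. So $V^0\le V$ on those states, and the displayed inequality yields $V\ge h$. We have shown that
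$$V(C[x])=V^0(C[m(x)])\quad\text{for all }C,x.$$

Now $C[x]\mapsto W^0(C[m(x)])$ satisfies the conditions defining $W$, so it is at most $W$. The minimum principle, applied to $W(C[m(x)])-W(C[x])$, gives $W(C[x])\le W(C[m(x)])$. The restriction of $W$ therefore satisfies the conditions defining $W^0$. Thus $W(C[s])=W^0(C[s])$ for $s\in S_0$. ∎

**Proof of Lemma 4.** Let $n$ be a common denominator of the probabilities in $g$, and choose $l\ge1$ with $2^l\ge n$. We build a finite nonprobabilistic system that performs rejection sampling.

It has a state $R_s$ for each state $s$ of $g$. For each transition $s\xrightarrow{\alpha}\rho$, the state $R_s$ can perform $\alpha$ and enter a sampling routine. The routine requests $l$ bits from $F$ and reads them as a number below $2^l$. If that number is at least $n$, the routine restarts. Otherwise it continues as some $R_{s'}$, with exactly $n\rho(s')$ numbers assigned to $s'$.

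This finite system is effectively strongly bisimilar to a CCS process built from sums, prefixes and fixpoints [20].

In $(L_0)(R_g\mid F)$, let $S_0$ consist of the states $(L_0)(R_s\mid F)$. Every other reachable state has exactly one transition, labelled $\tau$, and reaches $S_0$ with probability one. Let $m$ be the distribution of the first state reached in $S_0$. Lemma 3 applies, and the collapsed system is $g$. ∎

**Proof of Lemma 5.** Take the classical context $C=(L\cup L_0)([\cdot]\mid R_K)$. The process $\hat g$ has no visible transition on $L_0$. Hence $C[[\![g]\!]]$ is isomorphic to
$$(L)\big(\hat g\mid(L_0)(R_K\mid F)\big),$$
which is related by $\simeq$ to $(L)(g\mid K)$ by Lemma 4. The same holds for $g'$. The claim follows because $C$ does not increase $D$. ∎

## B. Proof of Theorem 12

Strengthen $\simeq$ by also requiring equal values of $U$ in all contexts. On processes, the strengthened relation is contained in ${=_\Box}\cap{=_{\mathsf{must}}}$. The proofs in Sections 3.3 and 4 derive $\simeq$ only through simulations, Lemma 3 and closure under contexts. It therefore suffices to check the first two.

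Let $U_\xi$ be the transfinite approximants of the least fixpoint $U$, starting from $0$. The inductions below pass through limit ordinals because supports are finite.

*Simulations.* Both strong bisimulations and the simulation (a)–(c) of Lemma 7 have an additional property. Suppose that $s\,\mathcal R\,\Theta$ and $s$ has no $\tau$-transition. Then some $\Theta'$, with $\Theta'=\Theta$ or $\Theta\xrightarrow{\tau}\Theta'$, consists of states that have no $\tau$-transition and the same labels as $s$. For (b) and (c), we obtain $\Theta'$ by passing to mode $0$.

We prove $U_\xi(C[\Theta])\le U(C[s])$ by induction on $\xi$. If $C$ offers $\omega$, the right side is $1$. Assume that it does not.

If $C[s]$ has no $\tau$-transition, then neither do the states of $C[\Theta']$, and $U(C[\Theta])=0$. Otherwise, each $C[s]\xrightarrow{\tau}\rho$ is matched by some $C[\Theta]\xrightarrow{\tau}\Xi$, and
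$$U_{\xi+1}(C[\Theta])\le U_\xi(\Xi)\le U(\rho).$$
Taking the infimum over $\rho$ completes the induction. Applying the resulting inequality in both directions gives the required equalities.

*Inert states.* Let $U^0$ refer to the collapsed system. The function $h(C[x])=U^0(C[m(x)])$ is a pre-fixpoint of the equation for $U$. For $x\in S_0$ the transitions correspond, and for $x\in T$ a transition of $x$ preserves $h$. Hence $U\le h$.

For the converse, we prove $U^0_\xi(C[m(x)])\le U(C[x])$ for all $C,x$ by induction on $\xi$. Again we may assume that $C$ does not offer $\omega$. Put
$$e(x)=U(C[x])-U^0_{\xi+1}(C[m(x)]).$$
On $S_0$, the induction hypothesis gives $e\ge0$. For $t\in T$, every move of the context to $\gamma$ satisfies
$$U(\gamma[t])\ge U^0_\xi(\gamma[m(t)])\ge U^0_{\xi+1}(C[m(t)]).$$
So if $e(t)<0$, the infimum defining $U(C[t])$ is attained by one of the finitely many transitions $t\xrightarrow{\tau}\rho$. For that transition, $e(\rho)=e(t)$. The minimum principle gives $e\ge0$.

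Thus $U(C[s])=U^0(C[s])$ for all $s\in S_0$, which completes the proof. ∎
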